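\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\D{\Delta}
\def\e{\epsilon}
\def\ft{\mathfrak{t}}
\def\CV{\mathrm{CV}}

\begin{document}

\title{A ratio test for the singularities of positive hypergeometric multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis proposed to locate the singularities of the generating series of
a hypergeometric multisum by solving a system of variational equations on each
face of a polytope. His main theorem confirms this for positive products of
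binomial coefficients, provided that the nonzero singularities form one Galois
orbit. We give a short proof, valid for every positive balanced term, which
uses neither Stirling's formula nor a potential function. We choose a summand
that is nearly as large as all of its neighbors. The limiting ratios then form
a character of a lattice which is bounded by $1$, and hence trivial. The
variational equations say exactly that this character is trivial. We also
correct an intermediate inclusion in the original statement, and show by an
example that the Galois hypothesis cannot be removed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{The problem}
\label{sub.problem}

Suppose that a sequence is presented as a finite multisum of a hypergeometric
term $\ft_{n,k}$, and form its generating series:
\begin{equation}
\label{eq.G}
a_{\ft,n}=\sum_{k} \ft_{n,k}, \qquad
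G_{\ft}(z)=\sum_{n=0}^\infty a_{\ft,n} z^n.
\end{equation}
One would like to read the singularities of $G_{\ft}$ off the summand, without
first computing a differential equation. In \cite{Ga1}, Garoufalidis
constructed a finite set $S_{\ft}$ of candidates, and used Laplace's method to
treat a class of positive terms. Our aim is a simpler proof of his result. The
idea can be seen in his first example.

\begin{example}
\label{ex.apery}
The Ap\'ery term $\ft_{n,k}=\binom{n}{k}^2\binom{n+k}{k}^2$ satisfies
$$
\frac{\ft_{n,k+1}\, z^n}{\ft_{n,k}\, z^n} \longrightarrow
\left(\frac{1-w^2}{w^2}\right)^2, \qquad
\frac{\ft_{n+1,k}\, z^{n+1}}{\ft_{n,k}\, z^n} \longrightarrow
z\left(\frac{1+w}{1-w}\right)^2
$$
when $n \to \infty$ and $k/n \to w \in (0,1)$. Near a peak of the double
sequence $\ft_{n,k} z^n$, both ratios should be close to $1$. This gives
$w=1/\sqrt{2}$ and $z=17-12\sqrt{2}$, which is indeed the radius of convergence
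of $G_{\ft}$.
\end{example}

We will show that approximate peaks always exist when $z$ is the radius of
convergence. This turns the above calculation into a proof.

\subsection{Balanced terms and their generating series}
\label{sub.terms}

We recall the setting of \cite{Ga1}. Write $x=(n,k) \in \BZ \times \BZ^r$, and
let $n(x)$ denote the first coordinate of $x$.

\begin{definition}
\label{def.term}
A {\em balanced term} is an expression
\begin{equation}
\label{eq.term}
\ft(x)=\ft_{n,k}=C^x \prod_{j=1}^J A_j(x)!^{\e_j},
\qquad C^x=C_0^n C_1^{k_1} \cdots C_r^{k_r},
\end{equation}
with nonzero algebraic numbers $C_i$, signs $\e_j=\pm 1$, and integral linear
forms $A_j$ such that
\begin{equation}
\label{eq.balance}
\sum_{j=1}^J \e_j A_j=0.
\end{equation}
It is {\em positive} if all $C_i>0$. It is {\em special} if the $C_i$ are
rational and the factorials are grouped into a product of binomial
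coefficients $\binom{B_i(x)}{D_i(x)}$ of integral linear forms.
\end{definition}

A form that is identically zero contributes $0!=1$, and we discard it. For
$w \in \BC^r$ we abbreviate $A_j(1,w)$ to $A_j(w)$. As in \cite{Ga1}, the
{\em Newton polytope}
$$
P_{\ft}=\{w \in \BR^r \mid A_j(w) \geq 0 \text{ for all } j\}
$$
is required to be compact and to have interior points. The sums in
\eqref{eq.G} run over
$$
\Lambda=\{(n,k) \mid n \in \BN, \ k \in nP_{\ft} \cap \BZ^r\}.
$$
This set is infinite, and it has $O(n^r)$ points with first coordinate $n$.

Let $\Sigma_{\ft} \subset \BC$ be the set of singularities of the analytic
continuation of $G_{\ft}$. A set of algebraic numbers is {\em irreducible} over
a number field $F$ if it is a single orbit of $\mathrm{Gal}(\bar\BQ/F)$.

\subsection{The definition of $S_{\ft}$}
\label{sub.St}

For a face $\D$ of $P_{\ft}$, possibly $P_{\ft}$ itself, let $Z_{\D}$ be the set
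of $j$ such that $A_j$ vanishes on $\D$. Put
\begin{align*}
L_{\D}&=\{u \in \BZ^{r+1} \mid A_j(u)=0 \text{ for all } j \in Z_{\D}\}, \\
U_{\D}&=\{w \in \BC^r \mid A_j(w)=0 \text{ if and only if } j \in Z_{\D}\}.
\end{align*}
The set $U_{\D}$ contains the relative interior of $\D$. Each $w \in U_{\D}$
defines a homomorphism
$$
\chi_w: L_{\D} \longrightarrow \BC^*, \qquad
\chi_w(u)=C^u \prod_{j \notin Z_{\D}} A_j(w)^{\e_j A_j(u)}.
$$

\begin{definition}
\label{def.CV}
Let $\CV_{\ft|_{\D}}$ be the set of $z \in \BC^*$ for which some $w \in U_{\D}$
satisfies
\begin{equation}
\label{eq.var}
z^{n(u)} \chi_w(u)=1 \qquad \text{for all } u \in L_{\D}.
\end{equation}
We write $\CV_{\ft}$ when $\D=P_{\ft}$, and we set
$S_{\ft}=\{0\} \cup \bigcup_{\D} \CV_{\ft|_{\D}}$.
\end{definition}

This is \cite[Def.1.10]{Ga1}, written without coordinates. Indeed, it is enough
to impose \eqref{eq.var} on a basis of $L_{\D}$. For $\D=P_{\ft}$, the standard
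basis $e_0,\dots,e_r$ of $\BZ^{r+1}$ gives the {\em Variational Equations} of
\cite{Ga1} and the formula for the corresponding {\em critical value}:
\begin{equation}
\label{eq.varcoord}
C_i \prod_{j=1}^J A_j(w)^{\e_j A_j(e_i)}=1 \quad (i=1,\dots,r), \qquad\quad
z=C_0^{-1} \prod_{j=1}^J A_j(w)^{-\e_j A_j(e_0)}.
\end{equation}
For a proper face, take a basis $b_0,\dots,b_d$ of $L_{\D}$ with $n(b_0)=q>0$
and $n(b_i)=0$ for $i \geq 1$. This gives the same equations for the restricted
term $\ft|_{\D}$, whose generating variable is $z^q$. (The case $q>1$ is left
implicit in \cite{Ga1}.)

\begin{remark}
\label{rem.reading}
The definition in \cite{Ga1} can also be read more liberally: clear
denominators in the Variational Equations, allow further forms $A_j$ to vanish
at $w$, and omit the vanishing factors from $z$. This can only enlarge the sets
$\CV_{\ft|_{\D}}$, so Theorems \ref{thm.main} and \ref{thm.interior} below hold
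under both readings.
\end{remark}

\subsection{The conjecture and the results}
\label{sub.results}

Conjecture 1 of \cite{Ga1} asserts that $\Sigma_{\ft} \subset S_{\ft}$, and hence
that $\BQ(\Sigma_{\ft}) \subset \BQ(S_{\ft})$. The main theorem in its support,
\cite[Thm.3]{Ga1}, states that the conjecture holds for a positive special term
when $\Sigma_{\ft}\setminus\{0\}$ is irreducible over $\BQ$. We prove this for a
larger class of terms.

\begin{theorem}
\label{thm.main}
Let $\ft$ be a positive balanced term, let $F=\BQ(C_0,\dots,C_r)$, and let
$\rho$ be the radius of convergence of $G_{\ft}$.
\begin{itemize}
\item[(a)] There is a face $\D$ of $P_{\ft}$ such that
$\rho \in \CV_{\ft|_{\D}}$.
\item[(b)] If $\Sigma_{\ft}\setminus\{0\}$ is irreducible over $F$, then
$\Sigma_{\ft}\setminus\{0\} \subset \CV_{\ft|_{\D}}$ for every such face. In
particular, $\Sigma_{\ft} \subset S_{\ft}$ and
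$\BQ(\Sigma_{\ft}) \subset \BQ(S_{\ft})$.
\end{itemize}
\end{theorem}

For special terms, $F=\BQ$. The statement printed in \cite{Ga1} makes one
further claim, namely that the singularities lie in $\CV_{\ft}$, so that one can
take $\D=P_{\ft}$. {\em That claim is false in general.} Section
\ref{sub.boundary} gives a counterexample, under either reading of the
definition. The proof in \cite[Sec.4.2]{Ga1} takes for granted that the
potential function
$$
V_{\ft}(w)=\log C_0+\sum_{i=1}^r w_i \log C_i
+\sum_{j=1}^J \e_j A_j(w) \log A_j(w)
$$
attains its maximum on $P_{\ft}$ at an interior point, and this can fail. When
it does hold, that point solves the Variational Equations, because
$\exp(\partial V_{\ft}/\partial w_i)=\chi_w(e_i)$. Thus part (a) of the next
theorem recovers the further claim in every case where the original argument
applies. Part (b) is a condition that can be checked by inspection.

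\begin{theorem}
\label{thm.interior}
In Theorem \ref{thm.main} one can take $\D=P_{\ft}$ in each of the following
cases:
\begin{itemize}
\item[(a)] $\ft$ is special, and the Variational Equations have a solution in
the interior of $P_{\ft}$;
\item[(b)] every form $A_j$ with $\e_j=+1$ is strictly positive on $P_{\ft}$.
\end{itemize}
\end{theorem}

The potential function is also used in \cite[Thm.5(d)]{Ga1} to show that the
ansatz produces a finite set. It can be avoided there as well.

\begin{theorem}
\label{thm.finite}
For every balanced term, $S_{\ft}$ is a finite subset of $\bar\BQ$.
\end{theorem}

\subsection{Comparison with earlier work}
\label{sub.earlier}

The only earlier proof of \cite[Thm.3]{Ga1} known to us is the original one. It
compares $\ft_{n,k}$ with $e^{nV_{\ft}(k/n)}$ by Stirling's formula, an estimate
that is needed uniformly up to the boundary of $P_{\ft}$. It then maximizes
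$V_{\ft}$ and compares the sum with its value at the maximum. Finally, a
separate result \cite[Thm.5]{Ga1} converts the critical points and critical
values of the multivalued function $V_{\ft}$ into solutions of
\eqref{eq.varcoord}. For sharper forms of Laplace's method for single sums, see
\cite{Mc,Iw}.

Our proof omits these three steps. Since $n$ is varied together with $k$, the
Variational Equations and the critical value come from one inequality, and all
faces are treated at once. The only asymptotic fact about factorials that we
need is that $(a+b)!/a! \sim a^b$ for a fixed integer $b$. We do not use that
$G_{\ft}$ is holonomic, or that it is a $G$-function \cite{Ga2}.

The ingredients have a long history. Locating the largest term of a sum by the
ratio of consecutive terms is standard; see \cite{Be}. Limits of such ratios
were used by Horn \cite{Ho} to describe domains of convergence of hypergeometric
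series in several variables, and Theorem \ref{thm.main}(a) is a statement of
Horn's type; see \cite{Se,PST} for later developments. Lemma \ref{lem.peak} is
an elementary instance of the idea behind P\'olya peaks \cite{Po} and Ekeland's
variational principle \cite{Ek}. The passage from (a) to (b) in Theorem
\ref{thm.main} is the one in \cite{Ga1}. The proof of Theorem \ref{thm.finite}
rests on the identity behind the Horn--Kapranov uniformization \cite{Ka}. Our
contribution is to combine peaks with the character $\chi_w$, and to supply the
examples of Section \ref{sec.examples}.

\subsection{Plan of the proof}
\label{sub.plan}

Section \ref{sec.main} contains the whole proof of Theorem \ref{thm.main}, and
does not depend on the later sections.

In Section \ref{sec.complements} we prove Theorems \ref{thm.interior} and
\ref{thm.finite}.

In Section \ref{sec.examples} we show that neither the proper faces nor the
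irreducibility hypothesis can be dropped from Theorem \ref{thm.main}, even for
special terms.

\section{Balanced terms, ratios and peaks}
\label{sec.main}

In this section $\ft$ is a positive balanced term.

\subsection{Ratios of neighboring terms}
\label{sub.ratio}

\begin{lemma}
\label{lem.ratio}
Suppose that $x_s \in \Lambda$, $n_s=n(x_s) \to \infty$ and
$x_s/n_s \to (1,w)$. Let $\D$ be the face of $P_{\ft}$ that contains $w$ in its
relative interior. For every $u \in L_{\D}$, we have $x_s+u \in \Lambda$ for
large $s$, and
$$
\lim_{s \to \infty} \frac{\ft(x_s+u)}{\ft(x_s)}=\chi_w(u).
$$
\end{lemma}

\begin{proof}
If $j \in Z_{\D}$, then $A_j(x_s+u)=A_j(x_s) \geq 0$, and the $j$th factorial
does not change. If $j \notin Z_{\D}$, then
$A_j(x_s) \sim n_s A_j(w) \to +\infty$. Hence $A_j(x_s+u)>0$ for large $s$, and
$$
\frac{A_j(x_s+u)!}{A_j(x_s)!} \sim \bigl(n_s A_j(w)\bigr)^{A_j(u)}.
$$
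In the product over $j$, the powers of $n_s$ cancel by \eqref{eq.balance}.
\end{proof}

\subsection{Existence of peaks}
\label{sub.peaks}

We first check that $0<\rho<\infty$. As observed in \cite{Ga1}, the product of
factorials in \eqref{eq.term} is a quotient of two multinomial coefficients
with the same top entry $M=\sum_{\e_j=1}A_j(x)=O(n)$. Each of them lies between
$1$ and $J^M$. Thus $c^{-n} \leq \ft_{n,k} \leq c^n$ on $\Lambda$ for some $c>1$,
which gives the claim.

Put $T(x)=\rho^{n(x)}\ft(x)$. For every $\theta>1$,
\begin{equation}
\label{eq.growth}
T(x)\,\theta^{-n(x)} \to 0 \ \text{ as } n(x) \to \infty,
\qquad\text{and}\qquad
T(x)\,\theta^{n(x)} \ \text{ is unbounded on } \Lambda.
\end{equation}
The first statement holds because $G_{\ft}(\rho/\theta)$ converges. If the
second failed, we would have $a_{\ft,n}(\rho\theta)^n=O(n^r)$, and the radius of
convergence would be at least $\rho\theta$.

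\begin{lemma}
\label{lem.peak}
For every integer $s \geq 1$ there is $x_s \in \Lambda$ with $n(x_s)>s$ such
that
\begin{equation}
\label{eq.peak}
\frac{T(x_s+u)}{T(x_s)} \leq \left(1+\frac{1}{s}\right)^{|n(u)|}
\qquad \text{whenever } x_s+u \in \Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta=1+1/s$. By the second half of \eqref{eq.growth}, there is
$y \in \Lambda$, with $N=n(y)$, such that $T(y)\theta^{N}>T(x)\theta^{n(x)}$ for
each of the finitely many $x \in \Lambda$ with $n(x) \leq s$. By the first half,
the function
$$
x \longmapsto T(x)\,\theta^{-|n(x)-N|}
$$
attains its maximum on $\Lambda$ at some point $x_s$. Comparing $x_s$ with
$x_s+u$ and using the triangle inequality gives \eqref{eq.peak}. Comparing $x_s$
with $y$ gives
$$
T(x_s)\,\theta^{n(x_s)} \geq T(x_s)\,\theta^{N-|n(x_s)-N|} \geq T(y)\,\theta^N,
$$
so $n(x_s)>s$ by the choice of $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
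\label{sub.pfmain}

Take the points $x_s$ of Lemma \ref{lem.peak}. Since $P_{\ft}$ is compact,
$x_s/n(x_s) \to (1,w)$ along a subsequence, for some $w \in P_{\ft}$. Let $\D$ be
the face that contains $w$ in its relative interior. Lemma \ref{lem.ratio} and
\eqref{eq.peak} give
$$
0<\rho^{n(u)}\chi_w(u) \leq 1 \qquad \text{for all } u \in L_{\D}.
$$
Replacing $u$ by $-u$ inverts the middle expression, so it equals $1$. This is
\eqref{eq.var} with $z=\rho$, and proves (a).

For (b), recall Pringsheim's theorem: a power series with nonnegative
coefficients and radius of convergence $\rho \in (0,\infty)$ is singular at
$\rho$; see \cite[Thm.IV.6]{FS}. Thus $\rho \in \Sigma_{\ft}\setminus\{0\}$, and
every $\lambda \in \Sigma_{\ft}\setminus\{0\}$ is conjugate to $\rho$ over $F$.
Let $(\rho,w)$ solve \eqref{eq.var} for a face $\D$, with $w \in U_{\D}$. The
$F$-embedding $F(\rho) \to \BC$ that sends $\rho$ to $\lambda$ extends to an
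embedding $\sigma: F(\rho,w) \to \BC$, because $\BC$ is algebraically closed and
of infinite transcendence degree. Both $U_{\D}$ and the equations
\eqref{eq.var} are defined over $F$. Hence $(\lambda,\sigma w)$ is again a
solution, and $\lambda \in \CV_{\ft|_{\D}}$.
\qed

\section{Proof of Theorems \ref{thm.interior} and \ref{thm.finite}}
\label{sec.complements}

\subsection{Proof of Theorem \ref{thm.interior}}
\label{sub.pfinterior}

For (a), write $\ft(x)=C^x\prod_i\binom{B_i(x)}{D_i(x)}$, omitting any factor
$\binom{0}{0}$. Let $w$ be an interior solution, and let $z>0$ be its critical
value. We will show that $z=\rho$. Put $p_i=D_i(w)/B_i(w) \in [0,1]$. For
$x \in \Lambda$, Equation \eqref{eq.var} with $u=x$ and the binomial theorem
give
$$
z^{n(x)}\ft(x)=\prod_i \binom{B_i(x)}{D_i(x)}
p_i^{D_i(x)}(1-p_i)^{B_i(x)-D_i(x)} \leq 1,
$$
where $0^0=1$. Thus $a_{\ft,n}z^n=O(n^r)$, and $z \leq \rho$.

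Conversely, the points $y_n=(n,\lfloor nw_1 \rfloor,\dots,\lfloor nw_r \rfloor)$
lie in $\Lambda$ for large $n$. The differences $u=y_{n+1}-y_n$ take finitely
many values, and $\chi_w(u)=1/z$ for each of them by \eqref{eq.var}. Lemma
\ref{lem.ratio} gives $\ft(y_{n+1})/\ft(y_n) \to 1/z$. Since
$a_{\ft,n} \geq \ft(y_n)$, the ordinary ratio test shows that $\rho \leq z$.

For (b), let $x_s$ and $w$ be as in the proof of Theorem \ref{thm.main}(a).
Fix $u \in \Lambda$ with $A_j(u)>0$ for all $j$; a suitable multiple of $(1,v)$
will do, for any rational interior point $v$ of $P_{\ft}$. Then
$x_s+u \in \Lambda$, and for every $j$,
$$
n(x_s)^{-A_j(u)}\,\frac{A_j(x_s+u)!}{A_j(x_s)!} \longrightarrow A_j(w)^{A_j(u)}.
$$
By hypothesis this limit is positive when $\e_j=+1$. If $w$ were on the
boundary of $P_{\ft}$, the limit would be zero for some $j$ with $\e_j=-1$. By
\eqref{eq.balance}, $\ft(x_s+u)/\ft(x_s)$ would then tend to infinity, contrary
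to \eqref{eq.peak}.
\qed

\subsection{Proof of Theorem \ref{thm.finite}}
\label{sub.pffinite}

Fix one of the finitely many faces $\D$. By Chevalley's theorem, the image of a
quasi-projective variety under a regular map is constructible; see
\cite[Thm.3.16]{Ha}. So $\CV_{\ft|_{\D}}$ is either finite or cofinite in $\BC$,
and it suffices to show that it contains no transcendental number.

Suppose that $(z,w)$ solves \eqref{eq.var}, with $w \in U_{\D}$ and $z$
transcendental. The field $\bar\BQ(z,w)$ has a derivation $\partial$ over
$\bar\BQ$ with $\partial z=1$: complete $z$ to a transcendence basis, and extend
the partial derivative in $z$. Logarithmic differentiation of \eqref{eq.var}
gives
$$
\frac{n(u)}{z}+\sum_{j \notin Z_{\D}} \e_j A_j(u)\,
\frac{\partial (A_j(w))}{A_j(w)}=0
\qquad \text{for all } u \in L_{\D}.
$$
This is linear in $u$, so it holds on the complex span of $L_{\D}$. Since the
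forms $A_j$ are integral, that span is the common kernel of the $A_j$ with
$j \in Z_{\D}$, and it contains $u=(1,w)$. For this $u$ we obtain
$$
\frac{1}{z}+\partial\Bigl(\sum_{j=1}^J \e_j A_j(w)\Bigr)=0.
$$
The sum vanishes by \eqref{eq.balance}, which is a contradiction.
\qed

\section{Some examples}
\label{sec.examples}

\subsection{An example where a proper face is needed}
\label{sub.boundary}

Consider the positive special term
$$
\ft_{n,k}=\binom{2k_1}{2k_2}\binom{n-k_1}{k_3}.
$$
Its Newton polytope is the tetrahedron $0 \leq w_2 \leq w_1$,
$0 \leq w_3 \leq 1-w_1$. Summing over $k_2$ and $k_3$ first, we find
$$
a_{\ft,n}=2^n+\sum_{k_1=1}^n 2^{2k_1-1}\,2^{n-k_1}=4^n.
$$
Thus $\Sigma_{\ft}=\{1/4\}$, which is irreducible over $\BQ$. Equations
\eqref{eq.varcoord} read
$$
\frac{w_1^2}{(w_1-w_2)^2}\cdot\frac{1-w_1-w_3}{1-w_1}=1, \qquad
\frac{(w_1-w_2)^2}{w_2^2}=1, \qquad
\frac{1-w_1-w_3}{w_3}=1, \qquad
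z=\frac{1-w_1-w_3}{1-w_1}.
$$
Since $w_1 \neq 0$, the second equation gives $w_1=2w_2$. The third gives
$1-w_1=2w_3$, and the first then becomes $2=1$. So $\CV_{\ft}$ is empty.

The liberal reading of Remark \ref{rem.reading} does not help. The third
equation still says $1-w_1=2w_3$, which forces $z=1/2$ if $w_3 \neq 0$, and
$z=1$ (an empty product) if $w_3=0$. Under both readings,
$\Sigma_{\ft} \not\subset \CV_{\ft}$.

On the edge $\D=P_{\ft} \cap \{w_1=1\}$, the term restricts to
$\binom{2n}{2k_2}$. The point $w=(1,1/2,0)$ gives $1/4 \in \CV_{\ft|_{\D}}$, in
agreement with Theorem \ref{thm.main}.

\subsection{An example where irreducibility is needed}
\label{sub.infinity}

Consider the positive special term
$$
\ft_{n,k}=\binom{n}{2k}\binom{n+2k}{2k}=\frac{(n+2k)!}{(2k)!^2\,(n-2k)!},
\qquad P_{\ft}=[0,1/2].
$$
Averaging the cases $c=1$ and $c=-1$ of the identity
$$
\sum_{n,l}\binom{n}{l}\binom{n+l}{l}c^l z^n
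=\sum_{l}\binom{2l}{l}\frac{(cz)^l}{(1-z)^{2l+1}}
=\frac{1}{\sqrt{(1-z)^2-4cz}},
$$
we obtain
$$
G_{\ft}(z)=\frac{1}{2}\left(\frac{1}{\sqrt{1-6z+z^2}}+\frac{1}{1+z}\right),
\qquad \Sigma_{\ft}=\{-1,\ 3 \pm 2\sqrt{2}\}.
$$
With $y=2w$, Equations \eqref{eq.varcoord} are $(1-y^2)^2/y^4=1$ and
$z=(1-y)/(1+y)$. Hence $y^2=1/2$ and $\CV_{\ft}=\{3 \pm 2\sqrt{2}\}$. The vertex
$w=0$ gives $z=1$. At the vertex $w=1/2$, the lattice $L_{\D}$ is generated by
$(2,1)$, and \eqref{eq.var} reads $16z^2=1$. Therefore
$$
S_{\ft}=\{0,\ 1,\ \pm 1/4,\ 3 \pm 2\sqrt{2}\}
$$
does not contain the singularity $-1$.

So, with $S_{\ft}$ as defined there, Conjecture 1 of \cite{Ga1} fails without the
irreducibility hypothesis, already for a positive special term with $r=1$. The
missing value is the limit of $(1-y)/(1+y)$ as $y \to \infty$, and the
Variational Equation holds in that limit. This suggests that a general form of
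the conjecture should admit solutions at infinity. For the analogous phenomenon
for diagonals of rational functions, see \cite{BMP}.

\end{document}
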